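\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Width of satellite knots in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a satellite of $J$ with winding number $n\geq 1$ in a closed orientable 3-manifold. We show that $w_g(K)\geq n^2\cdot w_g(J)$ and $b_g(K)\geq n\cdot b_g(J)$ for every $g$, where $w_g$ and $b_g$ denote width and bridge number with respect to Heegaard surfaces of genus $g$. Both are equalities when the pattern is a closed braid and $J$ does not lie on such a surface. This extends Zupan's formula for the width of a cable, and the theorem of Guo and Li, from level spheres to level surfaces of any genus. We conclude by proving that the tunnel number of $K$ is at least that of $J$.
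\end{abstract}

\section{Introduction}
Schubert \cite{schubert} proved that passing from a nontrivial knot $J\subset S^3$ to a satellite $K$ multiplies the bridge number by at least the wrapping number of the pattern; Schultens \cite{schultens} later gave a Morse-theoretic proof. For the width of Gabai \cite{gabai}, Zupan \cite{cabling} showed that a $(p,q)$-cable satisfies
\[ w(K)=q^2\cdot w(J), \]
and that its thin positions come from those of $J$. Guo and Li \cite{guoli} then proved that $w(K)\geq n^2\cdot w(J)$ for every pattern of winding number $n$, with equality for closed braids. These arguments rely on the level surfaces being spheres.

Both invariants make sense when the levels are Heegaard surfaces of genus $g$ in a closed orientable 3-manifold $M$. One obtains the genus $g$ bridge number $b_g$ of Doll \cite{doll} and a genus $g$ width $w_g$. We take both to be zero for a knot that lies on such a surface. Zupan \cite{spectra} computed the numbers $b_g$ for many iterated torus knots, and Owad \cite{owad} did so for cables of 2-bridge knots. Taylor and Tomova \cite{tt} extended Schubert's inequality to $g=1$ and asked how much of it survives for $g\geq 2$. Our main result treats every genus.

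\begin{thm}\label{main}
Let $K$ be a satellite of $J$ with winding number $n\geq 1$ in a closed orientable 3-manifold $M$. If $M$ has a Heegaard surface of genus $g$, then
\[ w_g(K)\geq n^2\cdot w_g(J)\qquad\text{and}\qquad b_g(K)\geq n\cdot b_g(J).\]
If the pattern is a closed braid and $J$ does not lie on a Heegaard surface of genus $g$, then both are equalities. In that case the thick/thin tuple of any genus $g$ thin position of $K$ is $n$ times that of a genus $g$ thin position of $J$.
\end{thm}

Taking $g=0$ recovers the width formulas of Zupan and of Guo and Li. The restriction on $J$ in the equality is needed: a torus knot has $w_1=0$, while its cables do not lie on a Heegaard torus.

The same method applies to the tunnel number $t(K)$, which is one less than the Heegaard genus of the exterior $E(K)$. For knots in $S^3$, Scharlemann and Schultens \cite{annuli} showed that $t(K)\geq \frac13 t(J)$. The inequality $t(K)\geq t(J)$ was proved by Schirmer \cite{schirmer} for connected sums and by Wang and Zou \cite{wangzou} for cables. According to \cite[Remark 1.1]{wangzou}, Tao Li announced it for all satellites in 2015. His paper \cite{li} proves the corresponding inequality for the pattern knot, and Taylor and Tomova \cite{tt} record the question for the companion as open. We prove

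\begin{thm}\label{tunnel}
If $K$ is a satellite of $J$ with nonzero winding number in a closed orientable 3-manifold, then $t(K)\geq t(J)$.
\end{thm}

Theorem \ref{main} concerns the winding number, so it does not contain the wrapping number bounds of \cite{schubert,tt}. Also, our invariants are minima over all Heegaard surfaces of genus $g$. We do not claim the inequalities for one fixed isotopy class of surfaces, a distinction that disappears in $S^3$.

The proof leaves the height function unchanged outside the companion solid torus $V$ and rebuilds it inside, with the same critical points, so that a core of $V$ is efficiently placed. Several ingredients come from earlier work. The graph of level components of $V$ is used in \cite{lower,guoli}, and regluing along levels is the method of Scharlemann and Schultens \cite{planar} for planar presentations. Schirmer \cite{schirmer} and Li \cite{li} replace the surfaces on one side of a torus by standard ones. Our way of compressing a decomposition follows Johnson \cite{johnson} and Scharlemann \cite{goeritz}, and Lemma \ref{fox} is a relative form of Fox's reimbedding theorem \cite{fox,aligned}. The main new step is Proposition \ref{cycle}, which needs neither planar levels nor a level meridian disk.

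\section{Preliminaries}\label{prelim}
Manifolds are compact and oriented. Homeomorphisms are smooth and respect collars, and corners are rounded when convenient. The genus of a surface is the sum of the genera of its components, and \emph{planar} means genus zero.

A \emph{height function of genus $g$} on $M$ is a Morse function $h:M\to\R$ with distinct critical values and with $1,g,g,1$ critical points of index $0,1,2,3$. We require those of index at most $1$ to lie below $-1$, and the others to lie above $1$. The Heegaard surfaces of genus $g$ are the levels $h^{-1}(0)$ of such functions. A curve or once-punctured torus in any regular level can be isotoped into $h^{-1}(0)$: move it off the finitely many flow lines that meet a critical point on the way, and then flow.

A \emph{position} of $K$ consists of such an $h$ and a curve $k\subset h^{-1}((-1,1))$ isotopic to $K$, where $h|_k$ is Morse with distinct critical values. Let $b(k)$ be the number of maxima of $h|_k$. Choose one level between each two consecutive critical values, and let $x_1,\dots,x_r$ be the numbers of points of $k$ in these levels. Then $w(k)=\sum x_i$, and the local maxima and minima of the sequence $(x_i)$ form the \emph{thick/thin tuple} of $k$.

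If $K$ is isotopic into a Heegaard surface of genus $g$, set $w_g(K)=b_g(K)=0$. Otherwise $w_g(K)$ and $b_g(K)$ are the minima of $w(k)$ and $b(k)$ over all positions of genus $g$, and a position realizing $w_g(K)$ is \emph{thin}. The formula in \cite[Lemma 5.1]{cabling} depends only on $h|_k$ and can be written as
\begin{equation}\label{signs}
w(k)=2\sum_{x,y}\sgn\big(h(x)-h(y)\big),
\end{equation}
where $x$ runs over the maxima of $k$ and $y$ over the minima.

\begin{defn}
A \textbf{compression body} is a connected 3-manifold $Z$ built from $S\times[0,1]$ and some 0-handles by attaching 1-handles to $\Int(S)\times\{1\}$ and to the 0-handles. The surface $S$ may be empty or disconnected, and may have boundary or sphere components. We put $\pd_-Z=S\times\{0\}$ and let $\pd_+Z$ be the closure of the rest of $\pd Z$. A \textbf{vertical family} is a finite set of arcs $\{x\}\times[0,1]$, with $x\in\Int(S)$, that miss the 1-handles in one such description of $Z$.
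\end{defn}

The surface $\pd_+Z$ is connected and carries $H_1(Z)$. Dually, $Z$ is built from $\pd_+Z\times[0,1]$ with 2- and 3-handles. Compression bodies are preserved by attaching 1-handles along $\pd_+Z$, by attaching 2- or 3-handles along $\pd_-Z$, and by cutting along a disk with boundary in $\pd_+Z$.

\begin{lemma}\label{unique}
A compression body with $\pd_-Z=S$ and $\gen(\pd_+Z)=m$ exists if and only if $m\geq\gen(S)$. If $\gen(\pd_+Z)=\gen(\pd_+Z^*)$, then every orientation-preserving homeomorphism $\pd_-Z\to\pd_-Z^*$ extends to a homeomorphism $Z\to Z^*$. The extension can be chosen to match given vertical families whose base points correspond.
\end{lemma}
\begin{proof}
The case $S=\emptyset$ is that of handlebodies. Otherwise cancel the 0-handles. Then slide the 1-handles, avoiding the vertical arcs, until the components of $S\times[0,1]$ are joined in a chain in a prescribed order and all other handles have both feet on the first component. There are $\gen(\pd_+Z)-\gen(S)$ of these other handles, and the positions of the feet are unique up to isotopy.
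\end{proof}

A \emph{Heegaard splitting} $X=Z\cup_HY$ is a division of $X$ into compression bodies along a properly embedded surface $H=\pd_+Z=\pd_+Y$. Thus $\pd X=\pd_-Z\cup\pd_-Y$. We need the following form of Haken's lemma.

\begin{thm}[{Casson and Gordon \cite[Lemma 1.1]{cg}}]\label{haken}
Let $X=Z\cup_HY$ be a Heegaard splitting, and suppose that a simple closed curve $\gamma\subset\Int(\pd_-Z)$ bounds a disk in $X$. Then $\gamma$ bounds a disk that is the union of a disk in $Y$ and an annulus $\gamma\times[0,1]\subset Z$ missing the 1-handles in some description of $Z$.
\end{thm}

The compression bodies in \cite{cg} are cobordisms rel boundary, as ours are. The lemma there gives a disk that meets $H$ in one circle and misses complete disk systems, so its annulus in $Z$ lies in the product part and can be made vertical. It assumes that $\gamma$ is essential in $\pd_-Z$ and that the negative boundaries contain no spheres. Spheres can be capped off and afterwards restored by deleting small balls. If $\gamma$ bounds a disk in $\pd_-Z$, move the feet of the 1-handles off the parallel disk in $H$ and push that disk into $Y$.

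\section{Decompositions of the companion solid torus}\label{decomp}
From now on $V\subset M$ is a solid torus with core $J$, and $T=\pd V$. By a \emph{satellite of $J$ with winding number $n$} we mean any knot $K\subset\Int(V)$ representing $\pm n$ in $H_1(V)\cong\mathbb Z$.

\begin{defn}
A \textbf{decomposition} $\D$ of a connected 3-manifold $W$ is a pair of disjoint properly embedded surfaces $\F$ and $\HH$ with the properties below. Their components are called \textbf{thin} and \textbf{thick} surfaces respectively, and the pieces of $W$ cut along $\F$ are called \textbf{chambers}.
\begin{enumerate}
\item Each thin surface lies between two different chambers.
\item Each chamber contains exactly one thick surface, which gives a Heegaard splitting of it.
\end{enumerate}
The \textbf{graph} of $\D$ has a vertex for each chamber and an edge for each thin surface.
\end{defn}

\begin{defn}
Let $\D$ and $\D^*$ be decompositions of $W$ and $W^*$, where $\pd W=\pd W^*$. They are \textbf{similar} if there exist
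\begin{enumerate}
\item a bijection $Z\mapsto Z^*$ of their compression bodies that preserves the pairing into chambers and the genus of $\pd_+Z$, and
\item a homeomorphism $\phi:\pd W\cup\F\to\pd W^*\cup\F^*$, equal to the identity on $\pd W$, that takes each $\pd_-Z$ to $\pd_-Z^*$ preserving orientation.
\end{enumerate}
\end{defn}

By Lemma \ref{unique}, $\phi$ extends to homeomorphisms $\phi_Z:Z\to Z^*$. These need not agree along the thick surfaces.

Let $h$ be a height function. Perturb $V$ so that $T$ misses the critical points of $h$, the function $h|_T$ is Morse, and the critical points of $h$ and $h|_T$ all have different heights. Surround these heights by small disjoint closed intervals, called \emph{bands}. Let $\F$ be the intersection of $V$ with the levels at the ends of the bands. We allow further levels outside the bands to be added to $\F$.

A chamber $X$ is a component of some $V\cap h^{-1}([a,b])$, and it contains at most one critical point of $h$ or $h|_T$. After replacing $h$ by $-h$ if necessary, any critical point of $h$ in $X$ has index at most $1$, and there is a gradient-like vector field on $X$ pointing into $V$ along $X\cap T$. Its flow exhibits $X$ as a compression body with $\pd_+X=X\cap h^{-1}(b)$. Take the thick surface of $X$ to be its level just below $b$. We call the result a \emph{level decomposition} of $V$. Flow lines provide vertical families, based at any given points of the thin surfaces, on which $h$ is strictly monotone.

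\begin{lemma}\label{reglue}
Let $\D^*$ be a decomposition of $V$ similar to a level decomposition $\D$ for $h$. Then there is a height function $h^*$ on $M$, of the same genus as $h$, for which each thin or thick surface of $\D^*$ is level at the height of its counterpart in $\D$. Given a vertical family based on the thin surfaces in each compression body of $\D^*$, we may take $h^*$ to be strictly monotone on its arcs.
\end{lemma}
\begin{proof}
Use Lemma \ref{unique} to choose each $\phi_Z$ so that it takes monotone vertical arcs to the given ones. By uniqueness of collars, we may assume that $\phi_Z$ is the identity near $T$. Put $h^*=h$ outside $V$ and $h^*=h\circ\phi_Z^{-1}$ on $Z^*$. The maps $\phi_Z$ disagree only along thick surfaces, which lie in regular levels of $h$. Hence $h^*$ is well defined, and it is smooth when collars are matched. Its critical values and their indices are those of $h$.
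\end{proof}

Next we describe a way to simplify any decomposition $\D$. Suppose that a curve $\gamma$ in a thin surface $F$ bounds a disk in a chamber $X=Z\cup_HY$, where $F\subset\pd_-Z$. Let $Z'$ be the compression body on the other side of $F$, and let $D$ be the disk given by Theorem \ref{haken}. Compress $F$ along $D$ and $H$ along $D\cap Y$. This has three effects:
\begin{itemize}
\item $Z'$ gains a 2-handle along $\gamma$ and becomes $Z_1'$;
\item $Y$ is cut along a disk and becomes $Y_1$;
\item the product part of $Z$ is surgered along $\gamma$, with its handles unchanged, and $Z$ becomes $Z_1$.
\end{itemize}
Here $Y_1$ and $Z_1$ each consist of one or two compression bodies. We obtain a decomposition $\D_1$, the \emph{compression of $\D$ along $\gamma$}.

Let $\alpha\subset Z_1'$ be the co-core of the 2-handle, and let $v,v'\subset Z_1$ be the vertical arcs at its ends. We recover $\D$ from $\D_1$ by tubing the compressed $F$ along $\alpha$, and tubing the compressed $H$ along $v\cup\alpha\cup v'$ with a thinner tube.

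If $\gamma$ is essential in $F$, compression decreases
\begin{equation}\label{complexity}
\sum_{F}\big(2-\chi(F)\big)^2,
\end{equation}
where the sum is over the thin surfaces. Indeed, $2-\chi(F)$ either drops by two or splits as a sum of two positive integers.

\begin{lemma}\label{compressible}
Let $\G\subset V$ be a properly embedded surface, each of whose boundary curves is a meridian or is inessential in $T$. Then either every component of $\G$ is a sphere or a disk, or $\G$ has a compressing disk.
\end{lemma}
\begin{proof}
A $\pi_1$-injective component has cyclic fundamental group and null-homotopic boundary, so it is a sphere or a disk. Any other component is compressible by the loop theorem. An innermost circle argument then gives a compressing disk whose interior misses all of $\G$.
\end{proof}

\section{Replacing branches by compression bodies}\label{branches}
We begin with three model splittings. A \emph{peripheral punctured torus} for a knot is a once-punctured torus contained in the boundary of a tubular neighborhood of the knot.

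\begin{lemma}\label{model}
Suppose that $\pd X$ is connected and is divided into subsurfaces $A$ and $B$ along their common boundary. In each case below, $X$ has a Heegaard splitting $Z\cup_HY$ of genus $m$ with $\pd_-Z=A$ and $\pd_-Y=B$.
\begin{enumerate}
\item[(a)] $X$ is a compression body, $\pd_+X\subset\Int(A)$, and $m\geq\gen(A)$.
\item[(b)] $X$ is a ball and $m\geq0$. Given two points of $\pd X\setminus\pd A$, we may arrange that they are joined by an unknotted arc consisting of two vertical arcs and an arc in $H$.
\item[(c)] $X$ is a solid torus and $m\geq1$. We may arrange that $H$ contains a peripheral punctured torus for the core.
\end{enumerate}
\end{lemma}
\begin{proof}
By stabilizing, it suffices to treat the least value of $m$. Exchanging $A$ and $B$ if necessary, we assume in (b) that the first given point lies in $A$, and in (c) that $B$ is planar.

Choose a family $\tau$ of disjoint proper arcs in $B$ as follows. In (a) and (b), take $|A|-1$ arcs such that $A\cup\tau$ is connected, where $|A|$ counts components. In (c), cut each component of $B$ to a disk, using one arc fewer than its number of boundary curves. Put $A'=A\cup N(\tau)$ and $B'=\overline{\pd X\setminus A'}$.

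In each case $X$ is a compression body with negative boundary $B'$. In (b) and (c) this holds because $B'$ is a union of disks. In (a), $A'$ is connected, so every component of $A'\cap\pd_-X$ reaches the boundary of $\pd_-X$. The surface $\pd_-X$ is therefore built from $B'$ with 0- and 1-handles only, and the same follows for $\pd_-X\times[0,1]$ and $B'\times[0,1]$.

In a collar $\pd X\times[0,2]$, let
\[ Z=\big(A\times[0,2]\big)\cup\big(N(\tau)\times[1,2]\big). \]
This is a compression body with negative boundary $A$. Its complement $Y$ is the union of $N(\tau)\times[0,1]$ with $\overline{X\setminus (A'\times[0,2])}$. The latter is a compression body with negative boundary $B'$, and the former enlarges its product part from $B'\times[0,1]$ to $B\times[0,1]$. Thus we have a Heegaard splitting, and
\[ \gen(H)=\gen(A)+|\tau|-|A|+1. \]
In (a) and (b) this is $\gen(A)$. In (c), $|\tau|-|A|+1$ is the first Betti number of the graph dual to $\pd A$ in the torus, which is $1-\gen(A)$. So $H$ has genus one. It contains $A'\times\{2\}$, which is a boundary-parallel torus with some disks removed.

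Finally, let $x\in A$ and $y$ be the points in (b). If $y\in A$, join them by an arc $\beta\subset A'$ and use $(\{x,y\}\times[0,2])\cup(\beta\times\{2\})$. If $y\in B$, an isotopy preserving the splitting brings $y$ next to a point $y'\in\pd B\setminus N(\tau)$. Use the same arc for $x$ and $y'$, with its last small segment pushed into $Y$ as a vertical arc ending at $y$. In both cases the arc is boundary-parallel.
\end{proof}

\begin{defn}
Let $F$ be a separating thin surface in a decomposition of $V$, and let $P$ be the closure of one side of $F$. We call $P$ a \textbf{branch} with \textbf{base} $F$ if its chambers form a tree and $P\cap T$ is planar.
\end{defn}

Suppose that a branch $P$ is a compression body with $\pd_+P=F$, and let $Z$ be the compression body outside $P$ that is adjacent to $F$. Then $Z\cup P$ is a compression body with positive boundary $\pd_+Z$, by the dual description. Vertical families of $Z$ based away from $F$ remain vertical. We say that $Z$ \emph{absorbs} $P$.

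\begin{lemma}\label{graft}
Let $P$ be a branch with base $F$. There is a compression body $P^*$ with $\pd P^*=\pd P$ and $\pd_+P^*=F$. Every such $P^*$ has a decomposition similar to that of $P$.
\end{lemma}
\begin{proof}
Since $P\cap T$ is planar, existence follows from Lemma \ref{unique} and the classification of surfaces. Note also that $\pd P$ is connected.

We prove the second statement by induction on the number of chambers. Let $Z\cup_HY$ be the chamber of $P$ with $F\subset\pd_-Z$. Each of its other thin surfaces is the base of a smaller branch. Abstractly replace each such branch by a compression body with a similar decomposition, and absorb it. This turns $Z$ and $Y$ into compression bodies $\bar Z$ and $\bar Y$. Their negative boundaries $A$ and $B$ divide $\pd P$, with $F\subset\Int(A)$, and $\gen(H)\geq\gen(A)$ by Lemma \ref{unique}.

By Lemma \ref{model}(a), $P^*$ has a splitting with the same negative boundaries and the same genus. Lemma \ref{unique} identifies its compression bodies with $\bar Z$ and $\bar Y$. Carrying the absorbed branches across these identifications gives the required decomposition.
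\end{proof}

An arbitrary replacement of $P$ by $P^*$ may destroy the solid torus. The next lemma provides one that does not.

\begin{lemma}\label{fox}
Let $P\subset V$ be a branch with base $F$. Suppose that each curve of $\pd F$ is a meridian or is inessential in $T$, and that $H_1(P)\to H_1(V)$ is zero. Then $\overline{V\setminus P}$ can be reimbedded in $V$, fixing its intersection with $T$, so that the complement is a compression body whose positive boundary is the image of $F$.
\end{lemma}
\begin{proof}
We prove a more general statement. Let $\G$ be a properly embedded surface as in Lemma \ref{compressible}, dividing $V$ into possibly disconnected submanifolds $U$ and $P$ with $U\cap P=\G$. Assume that $H_1(P)\to H_1(V)$ is zero. We claim that there is an orientation-preserving embedding $e:U\to V$, fixing $U\cap T$, with the following property. The components $X$ of $P$ correspond to the components $X^*$ of $\overline{V\setminus e(U)}$, and each $X^*$ has a Heegaard splitting $Z\cup_HY$ with
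\begin{equation}\label{reduced}
\pd_-Z=e(X\cap\G),\qquad \pd_-Y=X\cap T,\qquad \gen(H)=\gen(\pd_-Z).
\end{equation}
When $\G=F$, this makes $Z$ a product, and the lemma follows.

Induct on the complexity (\ref{complexity}) of $\G$. Suppose first that $\G$ consists of spheres and disks. Each $X$ is then a ball or a solid torus, with some balls bounded by components of $\G$ removed. The solid torus would carry $H_1(V)$, so it does not occur. Take $e$ to be the inclusion, apply Lemma \ref{model}(b) with $m=0$, and remove the inner balls from $Z$.

Otherwise compress $\G$ along a disk $D$ given by Lemma \ref{compressible}, obtaining $\G_1$, $U_1$ and $P_1$. The submanifold $P_1$ is either contained in $P$ or is $P$ with a 2-handle attached, so $H_1(P_1)\to H_1(V)$ is zero. Induction gives an embedding $e_1$ of $U_1$.

Suppose that $D\subset P$. Then $U\subset U_1$, and we let $e=e_1|_U$. The complement gains the 1-handle $e_1(N(D))$. Tube the Heegaard surfaces along its core, extended by vertical arcs. As in Section \ref{decomp}, this gives a Heegaard splitting. If the handle joins different components of the complement, then both genera in (\ref{reduced}) add. If its feet lie on one component of $e_1(\G_1)$, both increase by one. In the only other case, the two copies of $D$ lie on different components of $\G_1$ but in the same component of $P_1$. Then a loop in $P$ meets a component of $\G_1$ exactly once, contradicting the assumption on $H_1(P)$.

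Suppose that $D\subset U$. Then one component $X$ of $P$ has become $X_1=X\cup N(D)$. Let $Z\cup_HY$ be the splitting of $X_1^*$. If $\pd D$ is nonseparating in its component of $\G$, stabilize $H$ once. In either case we now have $\gen(H)=\gen(X\cap\G)$. Let $Z_0$ be a compression body with negative boundary $X\cap\G$ and positive boundary of this genus. Attach a 2-handle to $Z_0$ along $\pd D$. By Lemma \ref{unique}, $e_1$ extends from the new negative boundary to a homeomorphism of the result onto $Z$. Extend $e_1$ over $N(D)$ by sending it to the image of this 2-handle. The new complementary component is $Z_0\cup_HY$, which satisfies (\ref{reduced}).
\end{proof}

\section{Efficient position of the core}\label{efficient}
Let $\D$ be a decomposition of $V$, with graph $\Gamma$. Since $\pi_1(V)$ surjects onto $\pi_1(\Gamma)$, the graph has at most one cycle.

Suppose first that it has one. We call the chambers and thin surfaces on the cycle \emph{main}. A main surface is connected and nonseparating, so it generates $H_2(V,T)$ and its boundary contains a meridian. Hence every curve of $\pd\F\cup\pd\HH$ is a meridian or is inessential in $T$. Each other thin surface cuts off a submanifold $P$ that misses the main surfaces. Such a $P$ is a branch, and $H_1(P)\to H_1(V)$ is zero.

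\begin{defn}
A \textbf{section} of $\D$ is a simple closed curve that crosses each main surface once and misses the other thin surfaces. Within each main chamber, it must consist of two vertical arcs joined by an arc in the thick surface. If the two vertical arcs lie in the same compression body, they must form a vertical family.
\end{defn}

A section has winding number one, but it need not be isotopic to the core.

\begin{prop}\label{cycle}
If $\Gamma$ has a cycle, then some decomposition of $V$ similar to $\D$ has a section that is a core of $V$.
\end{prop}
\begin{proof}
Induct on $c(\D)=\sum(2-\chi(F))$, where the sum is over the main surfaces.

\emph{Step 1: we may assume that $\Gamma$ is a circle.} Apply Lemmas \ref{fox} and \ref{graft} to the maximal branches, one at a time. This gives a similar decomposition of $V$ in which every maximal branch is a compression body with its base as positive boundary. Absorbing these branches enlarges each compression body $Z$ of a main chamber to a compression body $\bar Z$. The result is a decomposition $\bar\D$ whose graph is a circle, and $c(\bar\D)=c(\D)$.

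Suppose that a decomposition $\bar\D^*$ similar to $\bar\D$ has a section $\ell$ that is a core. By Lemma \ref{unique}, we can choose each $\phi_{\bar Z}$ so that the vertical arcs of $\ell$ are images of a vertical family of $Z$. Carry the absorbed branches into $\bar\D^*$ by these maps. We obtain a decomposition similar to $\D$ with $\ell$ as a section.

\emph{Step 2: $\Gamma$ is a circle and every thin surface is a disk.} These disks are meridian disks, so each chamber is a ball. Choose a point in each disk. In each chamber, replace the splitting by the one from Lemma \ref{model}(b) with the same genus and negative boundaries. The unknotted arcs joining the chosen points form a section, and this section is a core.

\emph{Step 3: $\Gamma$ is a circle and some thin surface is not a disk.} By Lemma \ref{compressible}, an essential curve $\gamma$ in a thin surface $F$ bounds a disk in a chamber $X$. Let $\D_1$ be the compression of $\D$ along $\gamma$, with the notation of Section \ref{decomp}.

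If $\gamma$ does not separate $F$, the graph is unchanged and $c$ drops by two. Suppose that $F$ compresses to $F_1\sqcup F_2$. Then $X$ also falls into two chambers, since the new graph cannot have two cycles. One of them contains the other thin surface of $X$, and the second is a branch. So exactly one of the new surfaces, say $F_1$, is main. As $F_2$ is not a sphere, $\chi(F_1)>\chi(F)$. In both cases $c(\D_1)<c(\D)$.

By induction, a decomposition $\D_1^*$ of $V$ similar to $\D_1$ has a section $\ell$ that is a core. Isotope $\phi$ so that the preimages of the points $\ell\cap\F_1^*$ avoid the two copies of the compressing disk. Vertical families of $Z$ and $Z'$ based at these preimages are also vertical in $Z_1$ and $Z_1'$. Choose $\phi_{Z_1}$ and $\phi_{Z_1'}$ to take them to the vertical arcs of $\ell$. After a small isotopy of these maps, the image of $v\cup\alpha\cup v'$ misses $\ell$.

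The two maps agree along thin surfaces, so together they carry the tubes that recover $\D$ from $\D_1$ to tubes for $\D_1^*$. Attach these tubes. The compression bodies $Z$ and $Z'$ are thereby replaced by their homeomorphic images, and $Y$ is replaced by $Y_1^*$ with a 1-handle attached away from $\ell$. The resulting decomposition of $V$ is similar to $\D$, and $\ell$ is a section of it.
\end{proof}

We turn to the case with no cycle.

\begin{prop}\label{tree}
Suppose that $\Gamma$ is a tree and that $\pd\F$ contains a curve $\sigma$ essential in $T$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some decomposition of $V$ similar to $\D$ has a thick surface containing a peripheral punctured torus for $J$.
\item[(b)] The curve $\sigma$ is a longitude of $V$, and every thin surface $Q$ for which $H_1(Q)\to H_1(V)$ is nonzero is planar.
\end{enumerate}
\end{prop}
\begin{proof}
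Remove from $T$ the closed disks bounded by the inessential curves of $\pd\F$, and let $U$ be the union of the chambers that meet what is left. Then $U$ is connected, and $H_1(U)\to H_1(V)$ is onto. Each chamber of $U$ meets $T$ in a surface containing an essential curve.

Suppose that some chamber $X=Z\cup_HY$ of $U$ has $\gen(H)\geq1$. Each component of $\overline{V\setminus X}$ misses an essential curve of $T$, so it is a branch. Use Lemma \ref{graft} to replace these branches abstractly by compression bodies with similar decompositions, and absorb them. We obtain compression bodies $\bar Z$ and $\bar Y$ whose negative boundaries divide $T$. By Lemma \ref{model}(c), $V$ has a splitting with these negative boundaries and the same genus, whose surface contains a peripheral punctured torus. Identifying its two sides with $\bar Z$ and $\bar Y$ by Lemma \ref{unique} gives (a).

Now suppose that all thick surfaces in $U$ are planar. The first homology of each chamber of $U$ is generated by the boundary curves of its thick surface. These curves are parallel to $\sigma$ or inessential in $T$. Since $U$ is a tree of chambers glued along connected surfaces, they generate $H_1(U)$. Hence $\sigma$ generates $H_1(V)$, and so it is a longitude.

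Every thin surface contained in $U$ is planar, by Lemma \ref{unique}. Any other thin surface lies in a component $P$ of $\overline{V\setminus U}$. The base $F$ of $P$ is planar, and its boundary curves are inessential in $T$, so $H_1(F)\to H_1(V)$ is zero. By the Mayer--Vietoris sequence, the images of $H_1(P)$ and $H_1(\overline{V\setminus P})$ in $H_1(V)$ intersect trivially. The second image is all of $H_1(V)$, so the first is zero. This proves (b).
\end{proof}

For a level decomposition, $\pd\F$ cuts $T$ into disks, annuli and pairs of pants. It therefore always contains an essential curve.

\begin{cor}\label{horizontal}
If a level decomposition of $V$ for a height function of genus $g$ has a tree as its graph, then $J$ is isotopic into a Heegaard surface of genus $g$.
\end{cor}
\begin{proof}
In case (b) of Proposition \ref{tree}, the curve $\sigma$ is level and is isotopic to $J$. In case (a), the peripheral punctured torus contains a curve isotopic to $J$, and it is level for the function $h^*$ of Lemma \ref{reglue}.
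\end{proof}

\section{The width and bridge number of satellite knots}
We can now compare positions of $K$ with positions of $J$.

\begin{prop}\label{compare}
Let $K$ be a satellite of $J$ with winding number $n\geq1$, and suppose that $J$ is not isotopic into a Heegaard surface of genus $g$. For every genus $g$ position $k$ of $K$, there are a genus $g$ position $j$ of $J$ and an integer $u\geq0$ with
\[ b(k)=n\cdot b(j)+u\qquad\text{and}\qquad w(k)\geq n^2\cdot w(j)+2u. \]
If $w(k)=n^2\cdot w(j)$, then the thick/thin tuple of $k$ is $n$ times that of $j$.
\end{prop}
\begin{proof}
Isotope $V$ so that $k\subset\Int(V)$, and take a level decomposition $\D$ whose bands contain no critical value of $h|_k$. By Corollary \ref{horizontal}, its graph has a cycle. Each main surface has intersection number $\pm n$ with $k$, and so contains at least $n$ points of $k$.

Call a main chamber \emph{upper} if both of its main surfaces lie at its bottom, and \emph{lower} if both lie at its top. Such a chamber is not a product, so it lies in a band, and different ones lie in different bands. Upper and lower chambers alternate around the cycle.

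Let $X$ be an upper chamber, and let $\hat X$ be the union of $X$ with the branches attached to it. The set $k\cap\hat X$ consists of at least $n$ arcs, each with both ends at the bottom of $X$. Each arc rises from its ends and cannot turn within the band. Its highest point is therefore a maximum of $k$ above the band. Select $n$ of these arcs and \emph{mark} their highest points. In the same way, select $n$ arcs for each lower chamber and mark their lowest points. In particular, all main chambers lie in $h^{-1}((-1,1))$.

Apply Proposition \ref{cycle} and then Lemma \ref{reglue}. We obtain a height function $h^*$ of genus $g$ and a core of $V$ made of monotone vertical arcs and level arcs. Perturb the level arcs. This gives a position $j$ of $J$ with one maximum for each upper chamber, one minimum for each lower chamber, and no other critical points. Each critical value of $j$ lies in the band of the corresponding chamber. There are thus $n\cdot b(j)$ marked maxima and as many marked minima. Let $u=b(k)-n\cdot b(j)$.

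For a set of critical points, let $\nu(s)$ be the number of its minima below height $s$, less the number of its maxima below $s$. Write $\nu_k$, $\nu_j$ and $\nu_0$ for this function on the critical points of $k$, the critical points of $j$, and the marked points, respectively. Let $s$ be a regular value of $h|_k$ outside the bands. Let $\rho(s)$ count the marked points for which $s$ lies between the point and the band of its chamber. Then
\[ \nu_0(s)=n\cdot\nu_j(s)+\rho(s)\geq0. \]
The level $h^{-1}(s)$ passes through exactly $2\nu_j(s)$ main chambers. Each is a product, and its level contains at least $n$ points of $k$. In addition, $\rho(s)$ of the selected arcs cross this level at least twice, and they do so outside those chambers. Since the level contains $2\nu_k(s)$ points of $k$, we get $\nu_k(s)\geq\nu_0(s)$. Both functions are constant across the bands, so $\nu_k\geq\nu_0\geq0$ at all regular values.

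It follows that, among the marked points, the $i$th lowest maximum is above the $i$th lowest minimum. The same holds among the unmarked points. So the critical points of $k$ fall into $n\cdot b(j)$ marked pairs and $u$ unmarked pairs, each consisting of a maximum above a minimum. Any two pairs $(x,y)$ and $(x',y')$ satisfy
\[ \sgn\big(h(x)-h(y')\big)+\sgn\big(h(x')-h(y)\big)\geq0, \]
since otherwise $h(x)<h(y')<h(x')<h(y)<h(x)$. By (\ref{signs}),
\[ w(k)\geq 2u+2\sum_{x,y\text{ marked}}\sgn\big(h(x)-h(y)\big). \]
Each marked maximum is higher than the corresponding maximum of $j$, and each marked minimum is lower than the corresponding minimum of $j$. Each term of (\ref{signs}) for $j$ therefore gives $n^2$ terms of the last sum that are at least as large. Hence $w(k)\geq 2u+n^2\cdot w(j)$.

If $w(k)=n^2\cdot w(j)$, then $u=0$ and all corresponding signs agree. The sequence of minima and maxima of $k$, listed by height, is then that of $j$ with each term repeated $n$ times. This multiplies the thick/thin tuple by $n$.
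\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $J$ is isotopic into a Heegaard surface of genus $g$, there is nothing to prove. Assume that it is not.

Then $K$ is not isotopic into such a surface either. For if $K\subset h^{-1}(0)$, we can choose a level decomposition of $V$ whose thin surfaces all miss $K$. Since $n\neq0$, none of them is main, which contradicts Corollary \ref{horizontal}. The two inequalities now follow from Proposition \ref{compare}.

Suppose that the pattern is a closed braid, and let $j$ be any position of $J$. Place $K$ in a thin neighborhood of $j$ as $n$ parallel strands, with all braiding confined to a monotone segment. Each critical point of $j$ becomes $n$ nearby critical points of the same type. By (\ref{signs}), this position has width $n^2\cdot w(j)$, and it has $n\cdot b(j)$ maxima. This proves both equalities.

Finally, if $k$ is thin, the position $j$ from Proposition \ref{compare} satisfies
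\[ n^2\cdot w_g(J)=w(k)\geq n^2\cdot w(j)\geq n^2\cdot w_g(J). \]
So $j$ is thin, and the statement about tuples follows.
\end{proof}

The proof of the inequalities used $n$ only as a lower bound for the number of points of $K$ on a nonseparating level surface of $V$. They therefore remain true when $n$ is replaced by the least number of points in which $K$ meets a connected, nonseparating, properly embedded surface of genus at most $g$ in $V$.

\section{The tunnel number of satellite knots}
To use case (a) of Proposition \ref{tree}, we need to recognize the Heegaard genus of a knot exterior from peripheral punctured tori.

\begin{lemma}\label{core}
For a knot $L\subset M$, the exterior $E(L)$ has a Heegaard splitting of genus $g$ if and only if some genus $g$ Heegaard surface of $M$ contains a peripheral punctured torus for $L$.
\end{lemma}
\begin{proof}
Given a splitting of $E(L)$, fill in $N(L)$. One side becomes a tubular neighborhood of $L$ with 1-handles attached, and their feet can be gathered in a disk. The complement of this disk in the boundary of the neighborhood is the required punctured torus.

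Conversely, let a genus $g$ Heegaard surface $\Sigma$ contain a peripheral punctured torus $\Theta$. Consider decompositions of $M$ with the following properties.
\begin{enumerate}
\item $\Theta$ lies in a thin surface.
\item The chambers are colored black and white, and adjacent chambers have different colors.
\item In each chamber, one compression body has empty negative boundary.
\item $\chi(\HH)-\chi(\F)=2-2g$.
\end{enumerate}
One example has $\F=\Sigma$, with a parallel thick surface on each side. Every compression preserves (2)--(4), and compression along a curve disjoint from $\Theta$ preserves (1). Choose such a decomposition minimizing (\ref{complexity}).

Let $\mu,\lambda\subset\Int(\Theta)$ be a meridian and a longitude of $L$ that meet once. The curve $\mu$ bounds a disk whose interior misses $\Theta$ and is transverse to $\F$. Choose this disk to meet $\F$ minimally. If its interior meets $\F$, an innermost circle of intersection bounds a disk in a chamber. By minimality of (\ref{complexity}), this circle also bounds a disk in $\F$. That disk misses $\Theta$, since $\Theta$ is connected and not planar. A disk exchange then reduces the intersection, a contradiction. So $\mu$ bounds a disk in a chamber.

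Compress the decomposition along $\mu$, and from now on let $\F$ and $\HH$ refer to the result. Let $Z_1'$ be the compression body that has gained a 2-handle, and name the colors so that its chamber is white. The union of this 2-handle with a collar of $\Theta$ is the boundary connected sum of $D^2\times[0,1]$ and a solid torus. The core of this solid torus is parallel to $\lambda$, so it is isotopic to $L$. Removing a neighborhood of the core turns $Z_1'$ into a compression body whose negative boundary has gained the torus $\pd E(L)$.

Now build $E(L)$ from a collar of its boundary. First add the black chambers, beginning each with its handlebody. Then add the white chambers, beginning each with the compression body adjacent to $\F$. In every chamber, the first compression body contributes 0- and 1-handles, and the second contributes 2- and 3-handles. Together, the first compression bodies have positive boundary $\HH$ and negative boundary $\F\cup\pd E(L)$. If $n_i$ is the number of $i$-handles, it follows that
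\[ 2(n_1-n_0)=\chi(\F)-\chi(\HH)=2g-2. \]
Reordering the handles by index gives a Heegaard splitting of $E(L)$ of genus $1+n_1-n_0=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tunnel}]
Let $g=t(K)+1$. By Lemma \ref{core}, there is a height function $h$ of genus $g$ such that $h^{-1}(0)$ contains a peripheral punctured torus $\Theta$ for $K$. Isotope $V$ so that its interior contains the tubular neighborhood of $K$ on whose boundary $\Theta$ lies. Take a level decomposition of $V$ that includes the level $h^{-1}(0)$ among its thin surfaces.

The thin surface $Q$ containing $\Theta$ is not planar. It contains a longitude of $K$, which is nonzero in $H_1(V)$. A push-off of this longitude misses every thin surface, so there is no main surface, and the graph is a tree. The surface $Q$ rules out case (b) of Proposition \ref{tree}, so case (a) holds.

By Lemma \ref{reglue}, a peripheral punctured torus for $J$ lies in a regular level of a height function of genus $g$. It can therefore be isotoped into a Heegaard surface of genus $g$. By Lemma \ref{core}, $E(J)$ has a Heegaard splitting of genus $g$, and so $t(J)\leq t(K)$.
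\end{proof}

\begin{thebibliography}{99}
\bibitem{cg} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.
\bibitem{doll} H. Doll, \emph{A generalized bridge number for links in 3-manifolds}, Math. Ann. \textbf{294} (1992), 701--717.
\bibitem{fox} R. H. Fox, \emph{On the imbedding of polyhedra in 3-space}, Ann. of Math. \textbf{49} (1948), 462--470.
\bibitem{gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.
\bibitem{guoli} Q. Guo and Z. Li, \emph{Width of a satellite knot and its companion}, Algebr. Geom. Topol. \textbf{18} (2018), 1--13; arXiv:1412.3874.
\bibitem{johnson} J. Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.
\bibitem{li} T. Li, \emph{Heegaard genus, degree-one maps, and amalgamation of 3-manifolds}, arXiv:2007.14534.
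\bibitem{owad} N. Owad, \emph{Bridge spectra of cables of 2-bridge knots}, arXiv:1706.03653.
\bibitem{goeritz} M. Scharlemann, \emph{Generating the Goeritz group of $S^3$}, arXiv:2011.10613.
\bibitem{annuli} M. Scharlemann and J. Schultens, \emph{Annuli in generalized Heegaard splittings and degeneration of tunnel number}, arXiv:math/9903078.
\bibitem{planar} M. Scharlemann and J. Schultens, \emph{3-manifolds with planar presentations and the width of satellite knots}, arXiv:math/0304271.
\bibitem{aligned} M. Scharlemann and A. Thompson, \emph{Surfaces, submanifolds, and aligned Fox reimbedding in non-Haken 3-manifolds}, arXiv:math/0308011.
\bibitem{schirmer} T. Schirmer, \emph{A lower bound on tunnel number degeneration}, Algebr. Geom. Topol. \textbf{16} (2016), 1279--1308.
\bibitem{schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. \textbf{61} (1954), 245--288.
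\bibitem{schultens} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 539--544.
\bibitem{tt} S. A. Taylor and M. Tomova, \emph{The genus 1 bridge number of satellite knots}, arXiv:2401.01834.
\bibitem{wangzou} J. Wang and Y. Zou, \emph{On tunnel numbers of a cable knot and its companion}, arXiv:2002.07326.
\bibitem{lower} A. Zupan, \emph{A lower bound on the width of satellite knots}, arXiv:1008.2047.
\bibitem{cabling} A. Zupan, \emph{Properties of knots preserved by cabling}, arXiv:1010.3220.
\bibitem{spectra} A. Zupan, \emph{Bridge spectra of iterated torus knots}, Comm. Anal. Geom. \textbf{22} (2014), 931--963.
\end{thebibliography}

\end{document}
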